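\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\rs{\dotplus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A sharp Kneser theorem for restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lev conjectured in 2005 that the restricted sumset of two finite sets in an abelian group satisfies $|A\rs B|\ge\min\{|A+B|,|A|+|B|-1\}-2$. Wang recently proved this for groups without involutions and disproved it in $\Z_4^d$ for $d\ge3$. We prove the conjecture in every abelian group when $A=B$. For distinct sets we show that it holds exactly in the groups with no subgroup $\Z_4\times\Z_4\times\Z_2$, and we find the best possible correction in every other group.
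\end{abstract}

\section{Introduction}

For finite nonempty subsets $A,B$ of an abelian group $G$, the restricted sumset is
\[ A\rs B:=\{a+b\colon a\in A,\ b\in B,\ a\ne b\}. \]
The Erd\H{o}s--Heilbronn conjecture, proved by Dias da Silva and Hamidoune~\cite{DH}, states that $|A\rs A|\ge\min\{p,2|A|-3\}$ in the group $\Z_p$ of prime order $p$. In a general group the restricted sumset can be much smaller. For ordinary sums, Kneser's theorem explains every failure of the bound $|A+B|\ge|A|+|B|-1$ by a period of $A+B$. Lev~\cite[Conjecture 5.1]{Lev05} proposed the following counterpart for restricted sums:
\begin{equation}\label{eq:lev}
|A\rs B|\ge\min\{|A+B|,\ |A|+|B|-1\}-2.
\end{equation}
It says that if $A\rs B$ falls below the Erd\H{o}s--Heilbronn bound, then it misses at most two elements of $A+B$, so that Kneser's theorem applies.

This was the strongest of a series of conjectures in~\cite{Lev00,Lev05}. The weaker ones were studied by Pan and Sun~\cite{PS} and recently proved by Wang~\cite{Wang}. Wang's theorem gives~\eqref{eq:lev} when $G$ has no element of order $2$. The same paper shows that~\eqref{eq:lev} fails by $d-2$ for certain distinct sets in $\Z_4^d$, $d\ge3$. This leaves open the classical case $A=B$, the case of cyclic groups of even order, and the question of how badly~\eqref{eq:lev} can fail. We settle all three.

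\begin{theorem}\label{thm:equal}
Let $A$ be a finite nonempty subset of an abelian group. Then
\[ |A\rs A|\ge\min\{|A+A|,\ 2|A|-1\}-2. \]
\end{theorem}

For two sets the answer depends on the group. Write $K=\{x\in G\colon 2x=0\}$ and $2G=\{2x\colon x\in G\}$. Let $r$ and $d$ be the dimensions of $K$ and $K\cap2G$ over $\F_2$; these are the largest ranks of subgroups $\Z_2^r$ and $\Z_4^d$ of $G$. Put
\[ \varepsilon(G):=\max\{0,\ \min\{d-1,\ r-2\}\}. \]

\begin{theorem}\label{thm:general}
Let $A,B$ be finite nonempty subsets of an abelian group $G$. Then
\[ |A\rs B|\ge\min\{|A+B|,\ |A|+|B|-1\}-2-\varepsilon(G). \]
If $0<\varepsilon(G)<\infty$ then equality is attained in $G$, and if $\varepsilon(G)=\infty$ then no finite correction suffices. In particular, \eqref{eq:lev} holds for all $A,B\subset G$ if and only if $G$ has no subgroup isomorphic to $\Z_4\times\Z_4\times\Z_2$.
\end{theorem}

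Thus Lev's conjecture holds in all groups generated by at most two elements, and the examples in~\cite{Wang} are extremal for $\Z_4^d$. As an application we obtain Kneser's theorem for restricted sums in its usual form.

\begin{corollary}\label{cor:kneser}
Suppose that $A=B$, or that $G$ has no subgroup $\Z_4\times\Z_4\times\Z_2$. If $|A\rs B|\le|A|+|B|-4$, then the stabilizer $H$ of $A+B$ is nontrivial and
\[ |A\rs B|\ge|A+H|+|B+H|-|H|-2. \]
\end{corollary}

In Section~\ref{sec:structure} we state a structural result, Proposition~\ref{prop:main}, and deduce Theorem~\ref{thm:general} from it. Section~\ref{sec:models} attaches a periodic pair of sets to each sum missed by $A\rs B$, using the classical transforms of Dyson and Kemperman together with Wang's theorem. Section~\ref{sec:proof} proves the proposition by comparing these pairs. The comparison starts from the count of cosets of two subgroups familiar from proofs of Kneser's theorem~\cite{Kneser}. Theorem~\ref{thm:equal} and Corollary~\ref{cor:kneser} are proved in Section~\ref{sec:equal}.

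\section{A structural version of the main theorems}\label{sec:structure}

A set is $H$-periodic if it is a union of cosets of the subgroup $H$. We write $r_{E+F}(z)$ for the number of representations $z=a+b$ with $a\in E$ and $b\in F$. We use the following three results, valid for finite nonempty subsets $E,F$ of any abelian group.

\begin{theorem}[Kneser~\cite{Kneser}]
If $H$ is the stabilizer of $E+F$, then $|E+F|\ge|E+H|+|F+H|-|H|$.
\end{theorem}

\begin{theorem}[Kemperman--Scherk~\cite{Kemperman,Scherk}]\label{thm:KS}
Every $z\in E+F$ satisfies $r_{E+F}(z)\ge|E|+|F|-|E+F|$.
\end{theorem}

\begin{theorem}[Wang~{\cite[Theorem 1.1]{Wang}}]\label{thm:wang}
If $r_{E+F}(z)=1$ for some $z$, then $|E\rs F|\ge|A_0|-3$, where $|A_0|:=|E|+|F|$.
\end{theorem}

We also use the pigeonhole principle in the following form. If $E,F$ lie in cosets $Q,R$ of a finite subgroup $M$ and $E+F\ne Q+R$, then $|E|+|F|\le|M|$.

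Throughout the paper,
\[ S=A\rs B,\qquad Y=(A+B)\setminus S,\qquad \delta=|A|+|B|-|S|. \]
The right side of~\eqref{eq:lev} exceeds the left side by
\begin{equation}\label{eq:defect}
\min\{|Y|-2,\ \delta-3\},
\end{equation}
so~\eqref{eq:lev} fails exactly when $|Y|\ge3$ and $\delta\ge4$. We regard each coset of $K$ as an affine space over $\F_2$.

\begin{proposition}\label{prop:main}
Suppose that $\delta\ge4$ and $|Y|\ge3$. Then the following hold.
\begin{enumerate}
\item $Y$ is an affinely independent subset of a coset of $K$.
\item If $Y$ affinely spans this coset, then $\delta\le|Y|$.
\item There are a finite subgroup $M\le K$, an $M$-coset $X\supset Y$, a possibly empty $M$-periodic set $P_0\subset S\setminus X$, and an integer $\nu\le|M|/4$, such that
\[ |S\cap X|\ge|M|-\nu-2,\qquad |A|+|B|\le|P_0|+|M|. \]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Proposition~\ref{prop:main}]
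We may assume that~\eqref{eq:defect} is positive. Since $Y\subset2G$, part (1) places $Y$ in a coset of $K\cap2G$, and gives $|Y|\le d+1$. By parts (1) and (2), either $|Y|\le r$ or $\delta\le r+1$. Hence~\eqref{eq:defect} is at most $\min\{d-1,r-2\}$.

For sharpness, let $G_0=\Z_4^k\times\Z_2^e$ with $k\ge2$ and $e\in\{0,1\}$, and let $K_0$ be its $2$-torsion subgroup. Choose an affine basis $C$ of $K_0$ containing an affine basis of $2G_0$. For $c\in C$, let $L_c$ be the subgroup of index $2$ in $K_0$ spanned by the differences of elements of $C\setminus\{c\}$. Then $(c+L_c)\cap C=\{c\}$.

Doubling is constant on each $K_0$-coset $Q$, and identifies these cosets with the elements of $2G_0$. If $Q$ doubles to $c\in C$, pick $u\in Q$ and set $A\cap Q=B\cap Q=u+L_c$. Otherwise set $A\cap Q=Q$ and $B\cap Q=\varnothing$. Then $|A|+|B|=|G_0|$.

A sum $a+b$ lies in $K_0$ only if $a,b$ are in the same coset $u+L_c$. In that case it lies in $c+L_c$, and it equals $c$ only if $a=b$. So $S\cap C=\varnothing$ and $Y\supset C\cap2G_0$. This gives $\delta\ge k+e+1$ and $|Y|\ge k+1$, and~\eqref{eq:defect} is at least $\min\{k-1,k+e-2\}$. (For $e=0$ this value is already obtained in~\cite[Theorem 1.3]{Wang}.)

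If $d$ is finite, take $k=d$, with $e=1$ when $r>d$ and $e=0$ otherwise; then $G_0$ embeds in $G$. If $d$ is infinite, take $k$ arbitrarily large. Finally, $\varepsilon(G)>0$ means that $d\ge2$ and $r\ge3$, which is equivalent to $G$ containing $\Z_4\times\Z_4\times\Z_2$.
\end{proof}

\section{Periodic models for a missing sum}\label{sec:models}

In this section and the next we assume that $\delta\ge4$.

\begin{definition}
A \emph{model} for $c\in Y$ consists of a finite subgroup $L\le K$ and finite $L$-periodic sets $F\subset E$ such that, with $P=E+F$,
\begin{enumerate}
\item $P\subset A+B$ and $E\rs F\subset S$;
\item $|E|+|F|=|P|+|L|\ge|A|+|B|$;
\item the elements $v\in F$ with $2v=c$ form a single coset $u+L$;
\item $|P\cap Y|\le2$.
\end{enumerate}
\end{definition}

By (1), every representation in $E+F$ of an element of $Y$ has the form $v+v$ with $v\in F$. Hence $r_{E+F}(c)=|L|$. Also $2v+\ell=v+(v+\ell)\in S$ for such $v$ and all $\ell\in L\setminus\{0\}$, so distinct elements of $P\cap Y$ lie in distinct $L$-cosets. By (3) we have $F\cap(u+K)=u+L$. By (2), every set $Z$ with $P\subset Z\subset A+B$ satisfies
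\begin{equation}\label{eq:budget}
|Z\setminus P|\le|S|+|Z\cap Y|-|P|\le|L|-\delta+|Z\cap Y|.
\end{equation}

\begin{lemma}\label{lem:exist}
Every $c\in Y$ has a model.
\end{lemma}

\begin{proof}
Replacing a pair of sets by their union and intersection preserves the sum of the sizes, and enlarges neither the sumset nor the restricted sumset. So there are a subgroup $L\le K$ and $L$-periodic sets $F\subset E$ satisfying (1), with $|E|+|F|\ge|A|+|B|$ and $c\in P$: take $L=\{0\}$, $E=A\cup B$ and $F=A\cap B$. Choose such a triple with $|L|$ as large as possible.

Let $u\in F$ satisfy $2u=c$. Suppose that $u+h\in F$ for some $h\in K\setminus L$, and consider the pairs
\[ \big(E\cup(E+h),\ F\cap(F+h)\big),\qquad \big(E\cap(E+h),\ F\cup(F+h)\big). \]
All four sets contain $u$ and are periodic under $L+\langle h\rangle$. Both pairs satisfy (1), because $(a+h)+b=a+(b+h)$, and $a+h\ne b$ if and only if $a\ne b+h$. One of the pairs has total size at least $|E|+|F|$. Passing to its union and intersection contradicts the choice of $L$. This proves (3).

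Let bars denote images in $G/L$, and put $p=|P\cap Y|$ and $\kappa=|\bar E|+|\bar F|-|\bar P|$. The element $\bar c$ has exactly one representation in $\bar E+\bar F$. The images of the elements of $P\cap Y$ are distinct and lie outside $\bar E\rs\bar F$. Theorems~\ref{thm:KS} and~\ref{thm:wang} give $\kappa\le1$ and $\kappa+p\le3$. On the other hand,
\[ |S|+\delta\le|E|+|F|=|P|+\kappa|L|\le|S|+p+\kappa|L|. \]
If $\kappa\le0$, this gives $\delta\le p+\kappa\le3$. So $\kappa=1$ and $p\le2$, which proves (2) and (4).
\end{proof}

\begin{lemma}\label{lem:count}
Let $E,F$ be finite sets, $M$ a finite subgroup, and $X$ an $M$-coset meeting $E+F$. Let $(Q_1,R_1),\dots,(Q_t,R_t)$ be the pairs of $M$-cosets, meeting $E$ and $F$ respectively, whose sum is $X$. Then
\[ |E|+|F|\le|E+F+M|+\sum_{i=1}^t\big(|E\cap Q_i|+|F\cap R_i|-|M|\big). \]
If equality holds, then $E$ contains every $M$-coset that it meets other than the $Q_i$, and likewise for $F$ and the $R_i$. If $X\not\subset E+F$, then $|E|+|F|\le|E+F+M|$.
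\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KS} in $G/M$, the numbers of cosets met by $E$ and by $F$ add up to at most $|E+F+M|/|M|+t$. Apart from the $2t$ listed cosets, bound the contribution of each by $|M|$. The last claim follows by the pigeonhole principle.
\end{proof}

\begin{lemma}\label{lem:onecoset}
Take a model for $c$. Let $M$ be a finite subgroup with $L\le M\le K$, put $X=c+M$, and suppose that $P\setminus X$ is $M$-periodic. Then
\begin{enumerate}
\item[(a)] $P\cap X\cap Y=\{c\}$;
\item[(b)] for each $w\in X\setminus P$, the set $F\setminus(u+M)$ is invariant under translation by $c-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} with $Q_1=R_1=u+M$, and write $E_i=E\cap Q_i$ and $F_i=F\cap R_i$. For $i\ge2$ we have $c\notin E_i+F_i$, so $|E_i|+|F_i|\le|M|$. By Theorem~\ref{thm:KS},
\[ |E_1|+|F_1|\le|E_1+F_1|+|L|\le|P\cap X|+|L|. \]
Since $|P+M|=|P\setminus X|+|M|$, we obtain $|E|+|F|\le|P|+|L|$. So equality holds at every step.

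In particular $P\cap X=E_1+F_1$. An element of $Y$ in this set equals $2v$ for some $v\in u+M$, and hence equals $c$. This proves (a). For $i\ge2$, each of the sets $c-F_i$ and $w-F_i$ is disjoint from $E_i$ and has size $|M|-|E_i|$. Both are therefore equal to $Q_i\setminus E_i$, and $F_i$ is invariant under $c-w$. The remaining cosets that meet $F$ are contained in $F$, which proves (b).
\end{proof}

\begin{lemma}\label{lem:two}
Take a model for $c$ with $P\cap Y=\{c,c_2\}$, where $c_2\ne c$. Let $h\in K\setminus L$, and put $\varphi=|(P+h)\setminus P|/|L|$.
\begin{enumerate}
\item[(a)] If $c+h\notin P$ and $c_2+h\notin P$, then $\varphi\ge3$.
\item[(b)] If $h=c_2-c$, then $\varphi\ge1$. If moreover $\varphi=1$, then $2w=c+c_2$ for all $w\in(P+h)\setminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=L+\langle h\rangle$. The set $V=\{v\in F\colon 2v\in\{c,c_2\}\}$ is a union of $t\ge2$ cosets of $L$. In both cases $2v+h\notin E\rs F$ for $v\in V$, so $v+h\notin E$. Hence
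\begin{equation}\label{eq:grow}
|E+M|\ge|E|+t|L|,\qquad |F+M|\ge|F|+t|L|,
\end{equation}
while $|P+M|=|P|+\varphi|L|$. By Theorem~\ref{thm:KS}, every element of the sumset in $G/M$ has at least $t+(1-\varphi)/2$ representations.

In case (a) the coset $c+M$ has only one representation, so $\varphi\ge3$. In case (b) we have $c+M=(c+L)\cup(c_2+L)$, which has $t$ representations. So $\varphi\ge1$.

If $\varphi=1$, then equality holds in~\eqref{eq:grow}. Thus $E$ and $F$ each contain every $M$-coset that they meet, except for the $t$ cosets meeting $V$. The coset $w+M$ meets $P$ but is not contained in it. It therefore has at least $t$ representations, all of which use only these $t$ cosets. One of them must use $u+M$, so $w\in u+v+M$ for some $v\in V$. Since $c+M\subset P$, we have $v\notin u+L$. Hence $2v=c_2$ and $2w=c+c_2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

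We first compare two models, $(L,E,F)$ for $c=2u$ and $(L',E',F')$ for $c'=2u'$, with sumsets $P$ and $P'$. Put
\[ Z=P\cup P',\quad M=L+L',\quad N=L\cap L',\quad \alpha=|L'|/|N|,\quad \beta=|L|/|N|. \]
Each $M$-coset is a grid whose $\alpha$ \emph{rows} are $L$-cosets, whose $\beta$ \emph{columns} are $L'$-cosets, and whose cells are $N$-cosets.

\begin{lemma}\label{lem:grid}
Suppose that neither of $P,P'$ contains the other. Then $\alpha,\beta\ge2$, the sets $P,P'$ agree outside a single $M$-coset $X$, and
\begin{equation}\label{eq:sizes}
|Z|+|N|=|P|+|L|=|P'|+|L'|.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}
\item[(I)] $X\setminus P$ is one row and $X\setminus P'$ is one column;
\item[(II)] $P\cap X$ is one row, $P'\cap X$ is one column, and $\alpha=\beta\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an $M$-coset contains $i$ rows of $P$ and $j$ columns of $P'$. It then contains $i(\beta-j)$ cells of $P\setminus P'$ and $j(\alpha-i)$ cells of $P'\setminus P$. Call the coset \emph{crossing} if $0<i<\alpha$ and $0<j<\beta$. In that case
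\begin{equation}\label{eq:cross}
\begin{split}
i(\beta-j)+j(\alpha-i)&=\alpha+\beta-2+(i-1)(\beta-j-1)+(j-1)(\alpha-i-1)\\
&\ge\alpha+\beta-2.
\end{split}
\end{equation}
A non-crossing coset that meets $P\setminus P'$ has $j=0$ or $i=\alpha$. It contains $i\beta$ or $\alpha(\beta-j)$ cells of $P\setminus P'$ respectively, and none of $P'\setminus P$. The symmetric statement holds for $P'\setminus P$. Finally, a coset on which $P$ and $P'$ agree is either contained in both or disjoint from both.

\subsection*{Case 1: $|Z\cap Y|\le3$}
By~\eqref{eq:budget}, the set $P\setminus P'$ has at most $\alpha-1$ cells and $P'\setminus P$ has at most $\beta-1$ cells. If no coset were crossing, the first bound would force $\beta<\alpha$ and the second would force $\alpha<\beta$. So there is a crossing coset $X$. By~\eqref{eq:cross}, it contains all of $P\triangle P'$, and
\[ i(\beta-j)=\alpha-1,\qquad j(\alpha-i)=\beta-1. \]
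This gives~\eqref{eq:sizes}. If $j=\beta-1$, then $i=\alpha-1$ and (I) holds. Otherwise, equality in~\eqref{eq:cross} gives $i=1$. Then $\alpha-1=\beta-j\ge2$, so~\eqref{eq:cross} also gives $j=1$. Thus $\alpha=\beta\ge3$, and (II) holds because these numbers are powers of $2$.

\subsection*{Case 2: $|Z\cap Y|=4$}
We show that this case cannot occur. Write $P\cap Y=\{c,c_2\}$ and $P'\cap Y=\{c',c_2'\}$. Then $c,c_2$ lie in distinct rows and belong to $P\setminus P'$, while $c',c_2'$ lie in distinct columns and belong to $P'\setminus P$. By~\eqref{eq:budget}, these two sets have at most $\alpha$ and $\beta$ cells respectively. By Lemma~\ref{lem:onecoset}(a), the sets $P,P'$ differ on at least two $M$-cosets.

Suppose that there are two crossing cosets. By~\eqref{eq:cross} we have $\alpha=\beta=2$, and $P,P'$ agree elsewhere. So $P$ consists of the rows $c+L$ and $c_2+L$, one in each crossing coset, together with an $M$-periodic set. For $h\in L'\setminus L$, this contradicts Lemma~\ref{lem:two}(a).

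Suppose that there is exactly one crossing coset. By symmetry, assume that some non-crossing coset meets $P\setminus P'$. It contains at most two cells of $P\setminus P'$ by~\eqref{eq:cross}, and fewer than $\alpha$ because the crossing coset contains one. Hence it has $j=0$, $\beta=2$, and exactly two such cells. By~\eqref{eq:cross} again, all of $P'\setminus P$ lies in the crossing coset. There $P'$ has only one column, a contradiction.

Suppose finally that no coset is crossing. Then $P\setminus P'$ is either a single column of a coset contained in $P$, or a union of at least two rows in cosets disjoint from $P'$. The second alternative forces $2\beta\le\alpha$. It cannot hold together with its analogue for $P'\setminus P$, so by symmetry we may assume that $P\setminus P'$ is a single column. Then $h=c_2-c\in L'\setminus L$.

If $P'\setminus P$ lies in cosets disjoint from $P$, then $P$ is $M$-periodic, contrary to Lemma~\ref{lem:two}(b). So $P'\setminus P$ is a single row of a coset contained in $P'$, and this row equals $(P+h)\setminus P$. Lemma~\ref{lem:two}(b) gives $2c'=c+c_2$. The situation is now symmetric, so also $2c=c'+c_2'$. It follows that $c_2-c=c'-c_2'\in L$, a contradiction.
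\end{proof}

\begin{lemma}\label{lem:uncross}
If $c\notin P'$ and $c'\notin P$, then $Z\cap Y=\{c,c'\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grid} applies, and its coset $X$ contains $c$ and $c'$. Put $e=u-u'$ and $x=2e=c-c'\in M\setminus\{0\}$. Let $E''=E'+e$ and $F''=F'-e$, and consider the pairs
\[ (E\cup E'',\ F\cap F''),\qquad (E\cap E'',\ F\cup F''). \]
Both have sumset inside $Z$. By~\eqref{eq:sizes}, the four sets have total size $2(|Z|+|N|)$. Since $c\notin E''+F''$, each representation of $c$ by either pair has the form $v+v$ with $v\in u+L$.

The sumset of the second pair contains $c=u+u$. We claim that this pair has total size at most $|Z|+|N|$. In case (I), this follows from Lemma~\ref{lem:count}, since $X\not\subset Z$ and $|Z+M|=|Z|+|N|$. In case (II), the inclusion $(E'\cap(u'+M))+u'\subset P'\cap X=c'+L'$ shows that $E''\cap(u+M)=u+L'$. So $c$ has $|N|$ representations, and the claim follows from Theorem~\ref{thm:KS}.

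The first pair therefore has total size at least $|Z|+|N|$. Now $F''\cap(u+M)=u+x+L'$ meets $u+L$ in one cell, so this pair represents $c$ exactly $|N|$ times. By Theorem~\ref{thm:KS}, its sumset is all of $Z$.

Suppose that $y\in Z\cap Y$ differs from $c$ and $c'$. Write $y=a+b$ with $a\in E\cup E''$ and $b\in F\cap F''$, and put $b'=b+e\in F'$. If $a\in E$, then $2b=y$ and $2b'=y+x\ne c'$. Hence $b'\notin u'+M$, and Lemma~\ref{lem:onecoset}(b) for the second model, with $w=c$, gives $b'+x\in F'$. But then $y=b'+(b'+x)\in S$, a contradiction.

If $a\in E''$, then $2b'=y$ and $2b=y+x\ne c$. The same lemma for the first model gives $b+x\in F$, and $y=b+(b+x)\in S$ is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a model for each $c\in Y$, with subgroup $L_c$ and sumset $P_c$. We proceed in three steps.

\subsection*{Step 1}
We show that $P_c\cap Y=\{c\}$ for all $c\in Y$. For $c'\in Y\setminus\{c\}$, draw an arrow $c\to c'$ if $c'\in P_c$. At most one arrow leaves each element. By Lemma~\ref{lem:uncross}, an element with an outgoing arrow is joined to every other element by an arrow in some direction.

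Suppose that $c_1\to c_2$. Every other element $c_3$ then satisfies $c_3\to c_1$. Having an outgoing arrow, $c_3$ is also joined to $c_2$, so $c_2\to c_3$. Hence $Y=\{c_1,c_2,c_3\}$ is a directed triangle.

Lemma~\ref{lem:grid} applies to any two of the three models. The three cosets that it provides contain $\{c_1,c_3\}$, $\{c_2,c_1\}$ and $\{c_3,c_2\}$. So they all lie in $X^*=c_1+M^*$, where $M^*=L_{c_1}+L_{c_2}+L_{c_3}$. The three sumsets agree outside $X^*$, and thus $P_{c_1}\setminus X^*$ is $M^*$-periodic. Since $c_2\in P_{c_1}\cap X^*$, this contradicts Lemma~\ref{lem:onecoset}(a).

\subsection*{Step 2}
Fix $c\in Y$, and put $L=L_c$ and $n=|L|$. We show that $Y\setminus\{c\}$ lies in a single $L$-coset, and that case (I) holds for $c$ and every $c'\ne c$.

By Step 1, Lemma~\ref{lem:grid} applies to $c$ and $c'$. Put $D'=P_{c'}\setminus P_c$ and $n'=|L\cap L_{c'}|$, so that $|D'|=n-n'\ge n/2$. In case (I) we have $D'\subset c'+L$. In case (II) we have $D'\subset c'+L_{c'}$, with $|L_{c'}|=n$ and $n'\le n/4$, and $D'$ meets each $L$-coset in at most $n'$ elements.

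Let $c''$ be a third element of $Y$, and define $D''$ in the same way. By~\eqref{eq:budget},
\begin{equation}\label{eq:union}
|D'\cup D''|\le n-\delta+3<n.
\end{equation}
Suppose that case (II) holds for $c'$. If case (I) holds for $c''$, then
\[ |D'\cup D''|\ge(n-n')+n/2-n'\ge n. \]
If case (II) holds for $c''$, then $c'+L_{c'}$ and $c''+L_{c''}$ are distinct cosets of size $n$, because $c'\notin P_{c''}$. They share at most $n/2$ elements, so $|D'\cup D''|\ge3n/2-n/2=n$. Both conclusions contradict~\eqref{eq:union}.

So case (I) always holds. Then~\eqref{eq:union} forces $D'\cap D''\ne\varnothing$, and hence $c'+L=c''+L$.

\subsection*{Step 3}
Lemma~\ref{lem:grid} shows that any two elements of $Y$ differ by an element of $K$. By Step 2, the affine span of $Y\setminus\{c\}$ lies in an $L_c$-coset, and this coset is disjoint from $P_c$ by Step 1. In particular it does not contain $c$. This proves (1).

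Suppose that $Y$ spans its $K$-coset. Then each $L_c$ has index $2$ in $K$. Any $z$ in the coset is an affine combination of elements of $Y$. If $c$ occurs in this combination, then $z\in c+L_c\subset A+B$. Thus the whole coset lies in $A+B$. Applying~\eqref{eq:budget} to $P_c\cup(c+K)$ gives $|L_c|\le|L_c|-\delta+|Y|$, which proves (2).

For (3), apply Lemma~\ref{lem:grid} to any two elements $c,c'\in Y$, and put $P_0=Z\setminus X$ and $\nu=|N|$. We have $\nu\le|M|/4$ since $\alpha,\beta\ge2$, and $Y\subset X$ by Step 2. Case (I) gives $|Z\cap X|=|M|-\nu$, and $Z$ contains only two elements of $Y$. Finally, \eqref{eq:sizes} gives $|A|+|B|\le|Z|+\nu=|P_0|+|M|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:equal}}\label{sec:equal}

In the examples of Section~\ref{sec:structure}, some cosets are contained in $A$ and disjoint from $B$. The plan is to find such a coset from any three missing sums, and to show that a single set $A$ is too sparse there.

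\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Suppose that $A=B$, $\delta\ge4$ and $|Y|\ge3$. Take $M,X,P_0,\nu$ from Proposition~\ref{prop:main}(3), and put
\[ m=|M|,\quad q=|P_0|/m,\quad s=|S\setminus(P_0\cup X)|,\quad \theta=m-\nu+2+s. \]
Then
\begin{equation}\label{eq:total}
qm+\theta\le|S|+4\le2|A|\le(q+1)m.
\end{equation}
Hence $s\le\nu-2$, and since $m\ge4\nu$ we have
\[ \max\{3m/4,\ 4s\}<\theta\le m. \]
Fix distinct $c_1,c_2,c_3\in Y$. Write $c_i=2u_i$ with $u_i\in A$, and put $R_i=u_i+M$.

\subsection*{Step 1}
Form a bipartite graph in which each side consists of the $M$-cosets meeting $A$. Give $Q$ the weight $|A\cap Q|$, and join $Q$ to $R$ if $Q+R\not\subset P_0$. Call the edge \emph{main} if $Q+R=X$, and \emph{minor} otherwise.

Each vertex lies on at most one main edge. A main edge represents at most one element of $Y\subset X$, so its two ends have total weight at most $m$. The sums arising from minor edges lie in $S\setminus(P_0\cup X)$. So the neighbours of a vertex along minor edges have total weight at most $s$. In particular, every vertex on a minor edge has weight at most $s$.

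Let $W$ consist of the two copies of $R_1$ and all their neighbours. If $R_1$ lies on no minor edge, then $W$ is a main edge. Otherwise $W$ has weight at most $4s$. In both cases its weight is at most $m$.

Let $I$ be an independent set in the graph with $W$ deleted. Together with the two copies of $R_1$, it gives a pair of subsets of $G/M$ whose sumset has at most $q+1$ elements and represents $X$ exactly once. By Theorem~\ref{thm:KS}, we have $|I|\le q$. By K\"onig's theorem, the vertices outside $W$ can be partitioned into at most $q$ parts, each a single vertex or an edge.

Including $W$, we have at most $q+1$ parts, each of weight at most $m$. By~\eqref{eq:total}, there are exactly $q+1$ parts, and each has weight at least $\theta$. Since $\theta>4s$, every part is a single vertex or a main edge.

\subsection*{Step 2}
Let $\Lambda\subset G/M$ be the set of cosets of weight greater than $s$. Every part contains a vertex from $\Lambda$, and $\Lambda+\Lambda$ has at most $q+1$ elements. A main edge with both ends in $\Lambda$ is a part: otherwise its ends would be two single-vertex parts, of total weight at least $2\theta>m$. So if $t=r_{\Lambda+\Lambda}(X)$, then
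\[ 2|\Lambda|=q+1+t. \]
Each $R_i$ has weight at most $m/2<\theta$, because $(R_i,R_i)$ is a main edge. This edge must therefore be a part, and $R_i\in\Lambda$.

Let $H\le G/M$ be the stabilizer of $\Lambda+\Lambda$. Kneser's theorem gives
\[ 2|(\Lambda+H)\setminus\Lambda|\le|H|-t. \]
Hence every ordered pair of $H$-cosets that meet $\Lambda$ and sum to $X+H$ supplies at least $t$ representations of $X$. There is thus only one such pair, and $R_1,R_2,R_3$ lie in a single $H$-coset $\Theta$.

The sets $\Lambda\cap\Theta$ and $X-(\Lambda\cap\Theta)$ each have at least $(|H|+t)/2$ elements, and they share exactly $t$. So they cover $\Theta$. The coset $R=R_1+R_2-R_3$ lies in $\Theta$ and satisfies $X-R=R$. Therefore $R\in\Lambda$, the main edge $(R,R)$ is a part, and
\begin{equation}\label{eq:dense}
|A\cap R|\ge\theta/2>3m/8.
\end{equation}

\subsection*{Step 3}
The differences of $c_1,c_2,c_3$ generate a subgroup $V\le M$ of order $4$. Every $a\in R$ satisfies $2a=c_1+c_2-c_3$. Hence $a+(a+v)\in\{c_1,c_2,c_3\}$ for each nonzero $v\in V$. None of these sums lies in $A\rs A$, so $A\cap R$ has at most one element in each $V$-coset. This gives $|A\cap R|\le m/4$, contradicting~\eqref{eq:dense}.
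\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
By Theorem~\ref{thm:equal} or Theorem~\ref{thm:general}, the quantity~\eqref{eq:defect} is not positive. Since $\delta\ge4$, this gives $|Y|\le2$. Thus $|A+B|\le|A\rs B|+2\le|A|+|B|-2$, and both claims follow from Kneser's theorem.
\end{proof}

\end{document}
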